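\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,enumitem,tikz-cd}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SB}{\mathrm{sb}}
\newcommand{\gen}[2]{\overline{\langle #1\rangle}^{[#2]}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coprod}{Coprod}
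\DeclareMathOperator{\Hocolim}{Hocolim}

\title[Weak approximability and semiorthogonal decompositions]{Gluing weak approximability along semiorthogonal decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize weak approximability by a truncation property of objects with a gap in their cohomology. With this we extend the gluing theorem from recollements to semiorthogonal decompositions, under a necessary and sufficient condition when the decomposition respects bounded above objects. For recollements we find the exact converse and the optimal bound. Examples show that the two-out-of-three property, unconditional semiorthogonal gluing, and Mayer--Vietoris gluing all fail.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

In Neeman's weakly approximable triangulated categories \cite{Nee26}, bounded above objects can be resolved one degree at a time, each step using a bounded range of shifts of a compact generator $G$. A necessary condition is that the category be \emph{pre-approximable}, meaning that $\Hom(G,G[n])=0$ for $n\gg0$.

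Gluing is a principal source of examples. Burke--Neeman--Pauwels glued approximability along recollements \cite[Theorem 5.1]{BNP23}. The weak version is due to Lank \cite[Theorem 1.1]{Lan26}, who also credits unpublished notes of Pauwels. It concerns a recollement
\begin{equation}
\label{eq:recollement}
\begin{tikzcd}[column sep=6em]
{\cD_Z} & {\cD} & {\cD_U}
\arrow["{i_\ast}" description, from=1-1, to=1-2]
\arrow["{i^\ast}"', bend right=30, from=1-2, to=1-1]
\arrow["{i^!}", bend left=30, from=1-2, to=1-1]
\arrow["{j^\ast}" description, from=1-2, to=1-3]
\arrow["{j_!}"', bend right=30, from=1-3, to=1-2]
\arrow["{j_\ast}", bend left=30, from=1-3, to=1-2]
\end{tikzcd}
\end{equation}
of singly compactly generated categories with weakly approximable outer terms, and says that $\cD$ is weakly approximable as soon as it is pre-approximable.

Our main theorem replaces the recollement by a semiorthogonal decomposition, with no further adjoints. We write $\cT^-$ for the bounded above objects of $\cT$. We write $\cT^{\SB}$ for the \emph{strongly bounded} objects, which are those built from finitely many shifts of a compact generator by coproducts, extensions and summands. Over a ring these are the bounded complexes of projective modules.

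\begin{theorem}
\label{thm:main}
Let $\cD$ be a triangulated category with a compact generator $G$. Let $\cD=\langle\cA,\cB\rangle$ be a semiorthogonal decomposition, with $\Hom(\cB,\cA)=0$, such that $\cA$ and $\cB$ are weakly approximable. Let $G_\cB$ be a compact generator of $\cB$. The following are equivalent:
\begin{enumerate}
\item\label{main1} $\cD$ is weakly approximable and $\cD^-=\langle\cA^-,\cB^-\rangle$;
\item\label{main2} $\Hom(G,G[n])=0$ for $n\gg0$, and $G_\cB\in\cD^{\SB}$.
\end{enumerate}
\end{theorem}

Recollements are the case in which $G_\cB$ is compact in $\cD$. Compact objects are strongly bounded, so Lank's theorem is a special case. Proposition~\ref{prop:glue} is a version in which $\cB$ need not even be compactly generated.

Next we ask when two terms of a recollement force the third to be weakly approximable.

\begin{theorem}
\label{thm:converse}
For a recollement \eqref{eq:recollement} of singly compactly generated categories, the following are equivalent:
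\begin{enumerate}
\item\label{conv1} $\cD_Z$ and $\cD_U$ are weakly approximable, and $\cD$ is pre-approximable;
\item\label{conv2} $\cD$ and $\cD_U$ are weakly approximable;
\item\label{conv3} $\cD$ is weakly approximable, $\cD_Z$ is pre-approximable, and each morphism of $\cD^{\SB}$ annihilated by $i^\ast$ factors through an object of $j_!\cD_U^{\SB}$.
\end{enumerate}
They all hold if $\cD$ has a compact generator $G$ such that $\Hom(G,G[n])=0$ and $\Hom(i^\ast G,i^\ast G[n])=0$ for all $n>0$.
\end{theorem}

\begin{corollary}
\label{cor:epi}
Let $R\to S$ be a homological epimorphism of rings. The kernel of $-\otimes^{\mathbf L}_RS\colon D(R)\to D(S)$ is weakly approximable if, and only if, it has a compact generator.
\end{corollary}

One would like to drop the condition on $G_\cB$ from the gluing theorem, and the factorization condition from Theorem~\ref{thm:converse}. One would also like to glue along an open cover without knowing anything about supports. None of this is possible.

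\begin{theorem}
\label{thm:counter}
Let $k$ be a field.
\begin{enumerate}
\item\label{counter1} There are an ordinary $k$-algebra $R$ and a recollement \eqref{eq:recollement} of singly compactly generated categories such that $\cD=D(R)$, $\cD_Z\simeq D(k)$, and $\cD_U$ is not weakly approximable. Moreover, $\Hom(i^\ast R,i^\ast R[n])=0$ for all $n>1$.
\item\label{counter2} There is a dg $k$-algebra whose derived category $\cD$ is pre-approximable but not weakly approximable, although both of the following hold.
\begin{enumerate}
\item There is a decomposition $\cD=\langle\cA,\cB\rangle$ with $\cA,\cB$ weakly approximable and $G_\cB\in\cD^-$.
\item There are compact objects $C,C'$ with $\Hom^\ast(C,C')=0=\Hom^\ast(C',C)$ such that $C^\perp$, $C'^\perp$ and $(C\oplus C')^\perp$ are weakly approximable.
\end{enumerate}
\end{enumerate}
\end{theorem}

Our last result is quantitative. The \emph{depth} $\delta(G)$ is the least $d\geq0$ such that $G,G[1],\dots,G[d]$ suffice for one step of approximation; see Definition~\ref{def:gap}. We show that a pre-approximable category is weakly approximable exactly when $\delta(G)<\infty$.

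\begin{theorem}
\label{thm:bound}
In a recollement \eqref{eq:recollement}, let $G$ and $G_U$ be compact generators of $\cD$ and $\cD_U$. Assume that $j_!G_U$ is a summand of $G$ and that $j^\ast G$ lies in the aisle generated by $G_U$. If $a\geq1$ and $\Hom(G,j_!G_U[n])=0$ for $n>a$, then
\[
\delta(G)\leq\delta(i^\ast G)+\delta(G_U)+a-1.
\]
For each $a\geq2$ and each pair of finite values of $\delta(i^\ast G)$ and $\delta(G_U)$, equality occurs.
\end{theorem}

This normalization of the generators is the one used in \cite{BNP23,Lan26}. The extremal examples also show that the constant $3A$ of \cite{Lan26} cannot be lowered below $3A-2$; see Remark~\ref{rmk:3A}.

The arguments of \cite{BNP23} and \cite{Lan26} lift approximations from $\cD_Z$ to $\cD$. We lift nothing. Instead we prove that a pre-approximable category is weakly approximable if, and only if, every object whose $G$-cohomology has a long enough gap can be cut in two along the gap (Theorem~\ref{thm:gap}). The `only if' direction is essentially an argument of \cite[\S3]{BNP23}. The converse is what allows us to glue, and to verify the examples.

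Parts of Theorem~\ref{thm:converse} have precedents. Zhu--Zheng--Fu show that weak approximability passes to right $t$-exact smashing localizations, and to both outer terms when $j_!$ has a left adjoint \cite[Theorem 1.2, Proposition 1.3]{ZZF26}. When all three terms are known to be weakly approximable, the factorization condition follows from the localization theorem of Sun--Zhang--Zhang \cite[Theorem 1.4]{SZZ}. The new points are that this condition is sufficient, that it is automatic in the case stated, and that it can fail. If the kernel in Corollary~\ref{cor:epi} is generated by a two-term perfect complex, the conclusion follows from Bondarko--Vostokov \cite[Corollary 4.3]{BV20}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Generation}

Let $\cT$ be a triangulated category with coproducts. Idempotents split in $\cT$ \cite[Proposition 1.6.8]{Nee01}. We abbreviate a distinguished triangle to $X\to Y\to Z$. The class of such $Y$ with $X\in\cS$ and $Z\in\cS'$ is denoted $\cS\star\cS'$, and the operation $\star$ is associative. We write $\Hom^\ast$ for graded morphisms and $M^\perp=\{X:\Hom^\ast(M,X)=0\}$.

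Let $\Coprod(\cS)$ be the closure of $\cS$ under coproducts and extensions. Put $M[a,b]=\{M[-i]:a\leq i\leq b\}$, and let $\gen{M}{a,b}$ consist of the summands of objects of $\Coprod(M[a,b])$. Put
\[
H^n_M(X)=\Hom(M,X[n]).
\]
For a set $I$ of integers, $H^I_M(X)=0$ means that $H^n_M(X)=0$ for all $n\in I$. Clearly
\begin{equation}
\label{eq:orth}
H^{[a,b]}_M(X)=0\quad\Longrightarrow\quad\Hom\bigl(\gen{M}{a,b},X\bigr)=0.
\end{equation}
If $M$ is compact, then $H^n_M$ takes homotopy colimits of sequences to colimits. If $G$ is a compact generator, then $H^\ast_G$ detects isomorphisms, and $\cT$ has products by Brown representability.

\subsection{\texorpdfstring{$t$}{t}-structures}

A category with a chosen compact generator $G$ always carries the $t$-structure generated by $G$ \cite[Theorem A.1]{AJS03}:
\[
\cT^{\leq0}=\Coprod(\{G[i]:i\geq0\}),\qquad \cT^{\geq1}=\{X:H_G^{\leq0}(X)=0\}.
\]
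The aisle is closed under summands, and $\tau^{\leq n}X\to X$ is an isomorphism on $H^m_G$ for $m\leq n$. The subcategories
\[
\cT^-=\bigcup_n\cT^{\leq n},\qquad
\cT^{\SB}=\bigcup_n\gen{G}{-n,n},\qquad
\cT^-_{\SB}=\bigcap_n\bigl(\cT^{\SB}\star\cT^{\leq-n}\bigr)
\]
do not depend on $G$, because every compact object lies in the thick subcategory generated by $G$. We have $\cT^c\subseteq\cT^{\SB}\subseteq\cT^-_{\SB}\subseteq\cT^-$. See \cite{CNS26} for more on $\cT^{\SB}$.

Let $\Phi\colon\cT\to\cS$ be a coproduct preserving exact functor between singly compactly generated categories. If $\Phi G\in\cS^{\leq c}$, then $\Phi\cT^{\leq0}\subseteq\cS^{\leq c}$. If $\Phi G\in\cS^{\SB}$, then $\Phi\cT^{\SB}\subseteq\cS^{\SB}$.

\subsection{Weak approximability}

The category $\cT$ is \textbf{pre-approximable} if it has a compact generator $G$ with $H^n_G(G)=0$ for $n\gg0$. By compactness, $\Hom(G,\cT^{\leq-n})=0$ for $n\gg0$. Hence \eqref{eq:orth} gives
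\begin{equation}
\label{eq:sb}
\text{for each }E\in\cT^{\SB},\qquad\Hom(E,\cT^{\leq-n})=0\ \text{ for }n\gg0.
\end{equation}
In particular the choice of $G$ is immaterial.

\begin{definition}
\label{def:wa}
A pre-approximable category is \textbf{weakly approximable} if
$\cT^{\leq0}\subseteq\gen{G}{-A,A}\star\cT^{\leq-1}$ for some $A>0$.
\end{definition}

By \cite[Proposition 3.6]{Nee26}, this agrees with Neeman's definition and holds for every compact generator if it holds for one. Iterating the inclusion gives
\begin{equation}
\label{eq:iterate}
\cT^{\leq q}\subseteq\gen{G}{p-A,q+A}\star\cT^{\leq p-1}\qquad(p\leq q).
\end{equation}
Thus $\cT^-=\cT^-_{\SB}$ when $\cT$ is weakly approximable.

\subsection{Decompositions and recollements}

A \textbf{semiorthogonal decomposition} $\cD=\langle\cA,\cB\rangle$ is a pair of strictly full triangulated subcategories with $\Hom(\cB,\cA)=0$ and $\cD=\cB\star\cA$. It gives functorial triangles
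\[
\Gamma X\to X\to LX,
\]
where $\Gamma\colon\cD\to\cB$ and $L\colon\cD\to\cA$ are exact, and are respectively right and left adjoint to the inclusions. Suppose $\cD$ has coproducts. Then $\cB={}^\perp\cA$ is closed under coproducts and $\cA=\cB^\perp$ is closed under products. The coproduct in $\cA$ of a family $(Z_\lambda)$ is $L(\bigoplus Z_\lambda)$, and $L\colon\cD\to\cA$ preserves coproducts. Neither $\Gamma$ nor the inclusion of $\cA$ need do so. Compactness in $\cA$ and $\cB$, and symbols such as $\cA^{\leq n}$ and $\cB^-$, always refer to these categories in their own right.

In a recollement \eqref{eq:recollement} we have $i^\ast\dashv i_\ast\dashv i^!$ and $j_!\dashv j^\ast\dashv j_\ast$, the functors $i_\ast,j_!,j_\ast$ are fully faithful, and $\ker j^\ast$ is the essential image of $i_\ast$. It yields a decomposition with
\[
\cA=i_\ast\cD_Z,\qquad\cB=j_!\cD_U,\qquad\Gamma=j_!j^\ast,\qquad L=i_\ast i^\ast.
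\]
The functors $i^\ast,i_\ast,j_!,j^\ast$ preserve coproducts, and $j_!$ preserves compact objects. If $G$ is a compact generator of $\cD$, we use $i^\ast G$ as the compact generator of $\cD_Z$. Each compact $K\in\cD$ defines a recollement in which $\cD_U$ is the localizing subcategory generated by $K$ and $\cD_Z=K^\perp$.

\section{Auxiliary results}
\label{sec:aux}

In this section $\cT$ has a compact generator $G$, and $H^n=H^n_G$.

\begin{lemma}
\label{lem:uniform}
Let $\Phi\colon\cT\to\cS$ be an exact functor between singly compactly generated categories. If $\Phi\cT^-\subseteq\cS^-$, then $\Phi\cT^{\leq0}\subseteq\cS^{\leq c}$ for some $c$.
\end{lemma}

\begin{proof}
Otherwise there are $X_n\in\cT^{\leq0}$ with $\Phi X_n\notin\cS^{\leq n}$. But every $\Phi X_n$ is a summand of the single object $\Phi(\bigoplus X_n)\in\cS^-$.
\end{proof}

The next lemma is the usual tower from the proof of Brown representability, with the degrees of the cells restricted.

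\begin{lemma}
\label{lem:cells}
Let $0\leq d\leq\infty$ and $X\in\cT^{\leq0}$. There are a sequence $0=E_0\to E_1\to\cdots$ and a triangle $\Hocolim E_r\to X\to D$ such that:
\begin{enumerate}
\item the cone of each $E_r\to E_{r+1}$ is a coproduct of objects $G[i]$ with $0\leq i\leq d$;
\item $D\in\cT^{\leq0}$ and $H^{[-d,0]}(D)=0$.
\end{enumerate}
In particular $D=0$ if $d=\infty$.
\end{lemma}

\begin{proof}
Suppose a triangle $E_r\to X\to D_r$ has been constructed. Choose a coproduct $P$ of the allowed shifts of $G$ and a morphism $P\to D_r$ that is surjective on $H^n$ for $-d\leq n\leq0$. Let $E_{r+1}$ be the cone of $P[-1]\to D_r[-1]\to E_r$. By TR3, $E_r\to X$ extends to $E_{r+1}$ compatibly with $P\to D_r$.

Let $-d\leq n\leq0$. The map $H^n(E_1)\to H^n(X)$ is surjective. The kernel of $H^{n+1}(E_r)\to H^{n+1}(X)$ is the image of $H^n(P)$, so it dies in $H^{n+1}(E_{r+1})$. Thus an induced morphism $\Hocolim E_r\to X$ is surjective on $H^n$ and injective on $H^{n+1}$, and its cone $D$ has $H^n(D)=0$. All the objects $E_r$, $\Hocolim E_r$ and $D$ lie in $\cT^{\leq0}$. If $d=\infty$, then $D\in\cT^{\leq0}\cap\cT^{\geq1}=0$.
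\end{proof}

\begin{definition}
\label{def:gap}
An object $X$ has an \textbf{$N$-gap} for $G$ if $H^{[-N,N]}(X)=0$. A \textbf{cut} of $X$ is a triangle
\[
X'\to X\to X''\qquad\text{with}\qquad H^{\geq0}(X')=0,\quad H^{\leq0}(X'')=0.
\]
The \textbf{depth} $\delta(G)$ is the infimum of the integers $d\geq0$ such that
\[
\cT^{\leq0}=\Coprod(G[-d,0])\star\cT^{\leq-1}.
\]
\end{definition}

A cut induces isomorphisms $H^n(X')\cong H^n(X)$ for $n\leq0$ and $H^n(X)\cong H^n(X'')$ for $n\geq0$.

\begin{lemma}
\label{lem:depth}
Let $d\geq0$ be an integer. Then $\delta(G)\leq d$ if, and only if, every $X\in\cT^{\leq0}$ with $H^{[-d,0]}(X)=0$ lies in $\cT^{\leq-1}$. In that case, for $p+d\leq q$,
\begin{equation}
\label{eq:descend}
X\in\cT^{\leq q}\ \text{ and }\ H^{[p,q]}(X)=0\quad\Longrightarrow\quad X\in\cT^{\leq p+d-1}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\delta(G)\leq d$, and let $X\in\cT^{\leq0}$ satisfy $H^{[-d,0]}(X)=0$. Take $E\to X\to D$ with $E\in\Coprod(G[-d,0])$ and $D\in\cT^{\leq-1}$. The first morphism is zero by \eqref{eq:orth}, so $X$ is a summand of $D$.

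Conversely, apply Lemma~\ref{lem:cells} to any $X\in\cT^{\leq0}$. By assumption $D\in\cT^{\leq-1}$. The cone of $\bigoplus E_r\to\Hocolim E_r$ is $\bigoplus E_r[1]\in\cT^{\leq-1}$. By the octahedral axiom, the cone of $\bigoplus E_r\to X$ lies in $\cT^{\leq-1}$. Since $\bigoplus E_r\in\Coprod(G[-d,0])$, we get $\delta(G)\leq d$.

For \eqref{eq:descend}, apply the criterion successively in degrees $q,q-1,\dots,p+d$.
\end{proof}

\begin{theorem}
\label{thm:gap}
Let $\cT$ be pre-approximable. The following are equivalent:
\begin{enumerate}
\item\label{gap1} $\cT$ is weakly approximable;
\item\label{gap2} there is $N\geq0$ such that every object with an $N$-gap has a cut;
\item\label{gap3} $\delta(G)<\infty$.
\end{enumerate}
When they hold, there is an integer $r$ such that
\begin{equation}
\label{eq:detect}
H^{\geq m}(X)=0\quad\Longrightarrow\quad X\in\cT^{\leq m+r}\qquad(m\in\mathbb Z).
\end{equation}
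\end{theorem}

\begin{proof}
Assume \eqref{gap1}. Choose $A$ as in Definition~\ref{def:wa}, large enough that $\Hom(G,\cT^{\leq-A})=0$. Let $X$ have a $2A$-gap and let $-A\leq m\leq0$. There is a triangle $E\to\tau^{\leq m}X\to D$ with $E\in\gen{G}{m-A,m+A}$ and $D\in\cT^{\leq m-1}$. As $\Hom(E,X)=0$, the morphism $\tau^{\leq m}X\to X$ factors through $D$. By its universal property, $\tau^{\leq m}X$ is then a summand of $D$, so $\tau^{\leq m}X\cong\tau^{\leq m-1}X$. Hence $\tau^{\leq0}X\in\cT^{\leq-A}$, and $\tau^{\leq0}X\to X\to\tau^{\geq1}X$ is a cut. This proves \eqref{gap2}.

Assume \eqref{gap2}. We first prove \eqref{eq:detect} with $r=2N$. Let $H^{\geq-N}(X)=0$. Then $Y=\tau^{\leq N}X$ has an $N$-gap, and so it has a cut $Y'\to Y\to Y''$. The composite $Y'\to Y\to X$ is an isomorphism on $H^n$ for $n\leq0$, and both groups vanish for $n>0$. It is therefore an isomorphism, and $X$ is a summand of $Y\in\cT^{\leq N}$.

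Now let $X\in\cT^{\leq N}$ satisfy $H^{[-N-1,N]}(X)=0$, and take a cut $X'\to X\to X''$. Then $H^{\leq N}(X'')=0$, that is, $X''\in\cT^{\geq N+1}$. So $X\to X''$ is zero. Since it is an isomorphism on $H^n$ for $n\geq0$, we obtain $H^{\geq-N-1}(X)=0$. By \eqref{eq:detect}, $X\in\cT^{\leq N-1}$. Lemma~\ref{lem:depth} gives $\delta(G)\leq2N+1$, which proves \eqref{gap3}.

Finally, \eqref{gap3} implies \eqref{gap1} by definition.
\end{proof}

\section{Cuts along a decomposition}
\label{sec:cuts}

\begin{setup}
\label{setup:bounded}
Let $\cD$ be pre-approximable with compact generator $G$. Let $\cD=\langle\cA,\cB\rangle$ be a semiorthogonal decomposition with $\Gamma\cD^-\subseteq\cD^-$. Then also $L\cD^-\subseteq\cD^-$. By Lemma~\ref{lem:uniform} we may fix $c\geq1$ with
\[
\Gamma\cD^{\leq0}\subseteq\cD^{\leq c},\qquad L\cD^{\leq0}\subseteq\cD^{\leq c},\qquad\Hom(G,\cD^{\leq-c})=0.
\]
\end{setup}

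We will twice use the following consequence of Yoneda's lemma: on a category in which idempotents split, a retract of a representable functor is represented by a summand of the representing object.

\begin{lemma}
\label{lem:coreflect}
Assume Setup~\ref{setup:bounded} and let $M\in\cD$. Suppose that, for each $F\in\cB\cap\cD^-$ and each $m$, there is a triangle $E\to F\to D$ with $D\in\cD^{\leq-m}$ whose first morphism factors through an object of $\bigcup_N\gen{M}{-N,N}$.

Then for each $n\geq0$ there is an $N$ such that every $X\in\cD$ with $H_M^{[-N,N]}(X)=0$ fits in a triangle
\[
F\to X\to Y\qquad\text{with}\qquad F\in\cB\cap\cD^{\leq-n},\quad\Hom(\cB\cap\cD^{\leq n},Y)=0.
\]
\end{lemma}

\begin{proof}
We claim that there is an $N$ with the following property: if $H_M^{[-N,N]}(X)=0$, then every morphism from an object of $\cB\cap\cD^{\leq n+1+c}$ to $X$ factors through an object of $\cD^{\leq-n-c}$. If not, choose a counterexample $f_N\colon F_N\to X_N$ for each $N$. The hypothesis gives a triangle $E\to\bigoplus F_N\to D$ with $D\in\cD^{\leq-n-c}$, whose first morphism factors through $\gen{M}{-N_0,N_0}$ for some $N_0$. By \eqref{eq:orth}, the composite $\bigoplus F_N\to F_{N_0}\to X_{N_0}$ factors through $D$. Then so does $f_{N_0}$, a contradiction.

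Fix such $N$ and $X$. Put $P=\tau^{\leq n+1}X$ and $\cC=\cB\cap\cD^{\leq n+1}$. The morphism $\Gamma P\to X$ factors through some $D\in\cD^{\leq-n-c}$, and hence through $\Gamma D\in\cB\cap\cD^{\leq-n}\subseteq\cC$. The composite
\[
\Hom(-,\Gamma P)\to\Hom(-,\Gamma D)\to\Hom(-,X)
\]
is an isomorphism of functors on $\cC$. So there are a summand $F$ of $\Gamma D$ and a morphism $F\to X$ inducing $\Hom(W,F)\cong\Hom(W,X)$ for all $W\in\cC$. Let $Y$ be its cone. If $W\in\cB\cap\cD^{\leq n}$, then both $W$ and $W[-1]$ lie in $\cC$, and so $\Hom(W,Y)=0$.
\end{proof}

The object $LG$ need not be compact in $\cA$. The next lemma compares it with a compact generator nevertheless.

\begin{lemma}
\label{lem:compare}
Assume Setup~\ref{setup:bounded}, and let $\cA$ be weakly approximable with compact generator $G_\cA$. After increasing $c$, the following hold:
\begin{enumerate}
\item\label{comp1} if $Z\in\cA$ and $H_G^{[-c,c]}(Z)=0$, then $H^0_{G_\cA}(Z)=0$;
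\item\label{comp2} $L\cD^{\leq0}\subseteq\cA^{\leq c}$;
\item\label{comp3} $\cA^{\leq0}\subseteq\cD^{\leq c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose \eqref{comp1} fails for every $c$. Choose $Z_n\in\cA$ with an $n$-gap for $G$ and with $\Hom(G_\cA,Z_n)\neq0$. For each $m$, only finitely many $H^m_G(Z_n)$ are nonzero. Hence $\bigoplus Z_n\to\prod Z_n$ is an isomorphism in $\cD$. The product lies in $\cA$, so this object is both the coproduct and the product of the $Z_n$ in $\cA$. As $G_\cA$ is compact in $\cA$, the map
\[
\bigoplus_n\Hom(G_\cA,Z_n)\to\prod_n\Hom(G_\cA,Z_n)
\]
is bijective. This is absurd.

We prove \eqref{comp2}. Since $LG\in\cD^-$, we have $H^n_G(LG)=0$ for $n\gg0$. By \eqref{comp1}, the same holds for $H^n_{G_\cA}(LG)$. So $LG\in\cA^-$ by \eqref{eq:detect}. Now use that $L\colon\cD\to\cA$ preserves coproducts.

We prove \eqref{comp3}. In $\cD$ we have $G_\cA\cong\Hocolim\tau^{\leq n}G_\cA$, as one checks on $H^\ast_G$. Applying $L$ shows that $G_\cA$ is the homotopy colimit in $\cA$ of the objects $L\tau^{\leq n}G_\cA$. By compactness it is a summand of one of them. Hence $G_\cA\in\cD^{\leq b}$ for some $b$.

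A coproduct in $\cA$ of objects of $\cA\cap\cD^{\leq m}$ lies in $L\cD^{\leq m}\subseteq\cD^{\leq m+c}$. Apply Lemma~\ref{lem:cells} in $\cA$, with $d=\infty$, to an object $Z\in\cA^{\leq0}$. Each $E_r$ is a finite extension of coproducts in $\cA$ of nonnegative shifts of $G_\cA$, so $E_r\in\cD^{\leq b+c}$. The coproduct of the $E_r$ in $\cA$ then lies in $\cD^{\leq b+2c}$. Since $Z$ is the cone of an endomorphism of this coproduct, $Z\in\cD^{\leq b+2c}$.
\end{proof}

\begin{proposition}
\label{prop:glue}
Assume Setup~\ref{setup:bounded}, and let $\cA$ be weakly approximable. Then $\cD$ is weakly approximable if, and only if, $\cB\cap\cD^-\subseteq\cD^-_{\SB}$.
\end{proposition}

\begin{proof}
Necessity follows from \eqref{eq:iterate}. For sufficiency we verify Theorem~\ref{thm:gap}\eqref{gap2}. Take $c$ as in Lemma~\ref{lem:compare}, and put $d=\delta(G_\cA)<\infty$ and $n=6c+d$. The hypothesis of Lemma~\ref{lem:coreflect} holds for $M=G$. Let $N\geq n$ be as in its conclusion, and let $X$ have an $N$-gap for $G$.

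First we remove a piece lying in $\cB$. Let $F\to X\to Y$ be the triangle of Lemma~\ref{lem:coreflect}. Then $H_G^{\geq c-n}(F)=0$, so $Y$ has an $(n-c)$-gap for $G$. If $P\in\cD^{\leq n-c}$, then $\Gamma P$ and $\Gamma P[1]$ lie in $\cB\cap\cD^{\leq n}$. Therefore
\begin{equation}
\label{eq:local}
\Hom(LP,Y)\xrightarrow{\ \sim\ }\Hom(P,Y)\qquad\text{for }P\in\cD^{\leq n-c}.
\end{equation}

Next we replace $Y$ by an object of $\cA$. Put $P=\tau^{\leq n-c}Y$ and $\cC=\cA^{\leq n-2c}$, so that $\cC\subseteq\cD^{\leq n-c}$. By \eqref{eq:local}, the morphism $P\to Y$ factors through $LP$. The composite
\[
\Hom(-,P)\to\Hom(-,LP)\to\Hom(-,Y)
\]
is an isomorphism of functors on $\cC$. The middle functor is represented on $\cC$ by the truncation $\tau_\cA^{\leq n-2c}LP$, formed in $\cA$. Hence there are $Z\in\cC$ and $f\colon Z\to Y$ such that $\Hom(W,f)$ is bijective for all $W\in\cC$.

For $m\leq n-3c$, the object $W=LG[-m]$ lies in $\cC$. We have $\Hom(W,Z)\cong H^m_G(Z)$ by adjunction, and $\Hom(W,Y)\cong H^m_G(Y)$ by \eqref{eq:local}. So $H^m_G(f)$ is bijective for $m\leq n-3c$. In particular the cone $C$ of $f$ has $H^{\leq0}_G(C)=0$, and $Z$ has an $(n-3c)$-gap for $G$.

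Lastly we cut $Z$ inside $\cA$. By Lemma~\ref{lem:compare}\eqref{comp1}, $Z$ has a $(2c+d)$-gap for $G_\cA$. Put $Z'=\tau_\cA^{\leq c}Z$ and $Z''=\tau_\cA^{\geq c+1}Z$. By \eqref{eq:descend} with $p=-2c-d$ and $q=c$,
\[
Z'\in\cA^{\leq-2c}\subseteq\cD^{\leq-c}.
\]
Thus $H^{\geq0}_G(Z')=0$. For $m\leq0$ we have $LG[-m]\in\cA^{\leq c}$, and so $H^m_G(Z'')=0$. The relation
\[
X\in(F\star Z')\star(Z''\star C)
\]
now exhibits a cut of $X$.
\end{proof}

\section{Proofs of results}
\label{sec:proofs}

\subsection{Gluing and its converse}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{main2}. The inclusion $\cB\to\cD$ preserves coproducts and takes $G_\cB$ into $\cD^{\SB}$. Hence $\cB^{\SB}\subseteq\cD^{\SB}$ and $\cB^{\leq0}\subseteq\cD^{\leq b}$ for some $b$. Since $\cB$ is weakly approximable,
\[
\cB^-=\cB^-_{\SB}\subseteq\cD^-_{\SB}\subseteq\cD^-.
\]
If $X\in\cD^-$, then $H^n_{G_\cB}(\Gamma X)=H^n_{G_\cB}(X)$ vanishes for $n\gg0$ by \eqref{eq:sb}. So $\Gamma X\in\cB^-$ by \eqref{eq:detect}. Thus Setup~\ref{setup:bounded} holds and $\cB\cap\cD^-=\cB^-$. By Proposition~\ref{prop:glue}, $\cD$ is weakly approximable. Lemma~\ref{lem:compare} gives $L\cD^-\subseteq\cA^-\subseteq\cD^-$, whence $\cD^-=\cB^-\star\cA^-$.

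Assume \eqref{main1}. Then $\cD$ is pre-approximable, $G_\cB\in\cD^-$ and $\Gamma\cD^-\subseteq\cB^-$. By Lemma~\ref{lem:uniform}, $\Gamma\cD^{\leq0}\subseteq\cB^{\leq b}$ for some $b$. By adjunction and \eqref{eq:sb} in $\cB$, there is an $n$ with $\Hom(G_\cB,\cD^{\leq-n})=0$. Choose a triangle $E\to G_\cB\to D$ with $E\in\cD^{\SB}$ and $D\in\cD^{\leq-n}$. Its second morphism is zero, so $G_\cB$ is a summand of $E$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} applies to decompositions that are not part of a recollement in either order. For a simple instance, let $\cB\subseteq D(\mathbb Z\times\mathbb Z)$ be generated by $\mathbb Z[1/p]\times\mathbb Z/p$. Both components are equivalent to the product of $D(\mathbb Z[1/p])$ with the $p$-power torsion part of $D(\mathbb Z)$. Here $\cA$ is not closed under coproducts, and $\cB$ is not closed under products.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
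Let $G$ and $G_U$ be compact generators, and put $K=j_!G_U$. This object is compact, so Theorem~\ref{thm:main} shows that \eqref{conv1} implies \eqref{conv2}. Note also that $\cD_U$ is pre-approximable whenever $\cD$ is, by \eqref{eq:sb}.

Assume \eqref{conv2}. We have $H^n_{G_U}(j^\ast G)=H^n_K(G)=0$ for $n\gg0$, so $j^\ast G\in\cD_U^-$ by \eqref{eq:detect}. Hence $j^\ast\cD^-\subseteq\cD_U^-$ and $LG\in\cD^-$. It follows that $\Hom(i^\ast G,i^\ast G[n])=H^n_G(LG)$ vanishes for $n\gg0$. Let $u\colon E\to E'$ be a morphism of $\cD^{\SB}$ with $i^\ast u=0$. It factors through $j_!j^\ast E'$. By \eqref{eq:sb} and \eqref{eq:iterate}, there is a triangle $C\to j^\ast E'\to D$ with $C\in\cD_U^{\SB}$ and $\Hom(E,j_!D)=0$. Then $u$ factors through $j_!C$. This proves \eqref{conv3}.

Assume \eqref{conv3}. Now $H^n_G(LG)=0$ for $n\gg0$, so $LG\in\cD^{\leq b}$ for some $b\geq0$ by \eqref{eq:detect}. By \eqref{eq:iterate},
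\[
i_\ast\cD_Z^{\leq0}\subseteq\cD^{\leq b}\subseteq\gen{G}{-A,A+b}\star\cD^{\leq-1}.
\]
Applying $i^\ast$ shows that $\cD_Z$ is weakly approximable. Since $\Gamma$ preserves coproducts and $\Gamma G\in\cD^-$, Setup~\ref{setup:bounded} holds.

We check the hypothesis of Lemma~\ref{lem:coreflect} for $M=K$. Given $F\in\cB\cap\cD^-$ and $m$, choose a triangle $E\to F\to D$ with $E\in\cD^{\SB}$ and $D\in\cD^{\leq-m}$. Choose a second one, $E'\to F\to D'$, with $E'\in\cD^{\SB}$ and $D'\in\cD^{\leq-m'}$. By \eqref{eq:sb} in $\cD$ and in $\cD_Z$, we may take $m'$ so large that
\[
\Hom(E,D')=0,\qquad\Hom(i^\ast E,i^\ast D'[-1])=0.
\]
Then $E\to F$ lifts to $u\colon E\to E'$. As $i^\ast F=0$, we have $i^\ast E'\cong i^\ast D'[-1]$, so $i^\ast u=0$. Therefore $u$, and with it $E\to F$, factors through $j_!\cD_U^{\SB}\subseteq\bigcup_N\gen{K}{-N,N}$.

Apply the lemma with $n$ so large that $K\in\cD^{\leq n}$ and $\Hom(K,\cD^{\leq-n})=0$. If $X\in\cB$ has an $N$-gap for $K$, the resulting triangle $F\to X\to Y$ lies in $\cB$ and is a cut for $K$. By Theorem~\ref{thm:gap}, $\cD_U\simeq\cB$ is weakly approximable. This proves \eqref{conv1}.

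It remains to prove the last assertion. Suppose that $G$ and $i^\ast G$ have no positive self-extensions, so that
\[
\Hom(G,\cD^{\leq-1})=0,\qquad\Hom(i^\ast G,\cD_Z^{\leq-1})=0.
\]
Then $\cD$ is weakly approximable \cite[Corollary 4.3]{BV20}, so it suffices to produce cuts in $\cB$. The compact objects of $\cD$ carry a bounded weight structure with heart $\operatorname{add}G$ \cite[Theorem 4.3.2, Proposition 5.2.2]{Bon10}. That is, for some $b\geq0$,
\[
K\in(\operatorname{add}G)[-b]\star\cdots\star(\operatorname{add}G)[b].
\]
Grouping the factors gives, for each $m$, a triangle $K_m\to K\to K^m$ of compact objects with
\[
K^m\in\cD^{\leq m-1},\qquad\Hom(K_m,\cD^{\leq m-1})=0,\qquad\Hom(i^\ast K_m,\cD_Z^{\leq m-1})=0.
\]
The morphism $K_m\to K$ lifts to $u_m\colon K_m\to K_{m-1}$. Since $i^\ast K=0$, we have $i^\ast K_{m-1}\cong i^\ast K^{m-1}[-1]\in\cD_Z^{\leq m-1}$. So $i^\ast u_m=0$, and $u_m$ factors through an object of $\cB$. A morphism from a compact object to an object of $\cB$ factors through the thick subcategory generated by $K$ \cite[Theorem 4.3.3]{Nee01}. Let $C_m$ be an object of that subcategory through which $u_m$ factors. Choose $N\geq b$ such that $C_{1-n}[-n]\in\gen{K}{-N,N}$ for all $|n|\leq b$.

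Let $X\in\cB$ have an $N$-gap for $K$. Put $X'=\tau^{\leq0}X$ and $X''=\tau^{\geq1}X$, with truncations formed in $\cD$. We claim that $H^{\leq b}_K(X'')=0$. In degrees $n<-b$ this holds because $K\in\cD^{\leq b}$. Let $|n|\leq b$, put $m=1-n$, and let $\varphi\colon K\to X''[n]$. Since $X'[n+1]\in\cD^{\leq m-2}$, the restriction of $\varphi$ to $K_{m-1}$ lifts to $X[n]$. As $\Hom(C_m,X[n])=0$, the restriction of $\varphi$ to $K_m$ vanishes. So $\varphi$ factors through $K^m\in\cD^{\leq m-1}$. But $X''[n]\in\cD^{\geq m}$, and hence $\varphi=0$.

The claim and the gap give $H_K^{[0,b]}(X')=0$. Also $H_K^{>b}(X')=0$, because $\Hom(K,\cD^{\leq-b-1})=0$. Thus $\Gamma X'\to X\to\Gamma X''$ is a cut in $\cB$, and Theorem~\ref{thm:gap} yields \eqref{conv2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:epi}]
A weakly approximable category has a compact generator by definition. Conversely, the fully faithful restriction $D(S)\to D(R)$ defines a recollement in which $\cD_U$ is the kernel and $i^\ast R=S$. The last assertion of Theorem~\ref{thm:converse} applies with $G=R$.
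\end{proof}

\subsection{Counterexamples}

We begin with a sequence of generators that have bounded length and unbounded depth. For $n\geq1$, let $\Lambda_n$ be the $k$-algebra whose right modules are the representations of
\[
0\to0'\to1\to1'\to\cdots\to(n-1)'\to n
\]
in which each composite $i\to i'\to i+1$ is zero. Let $Q_i$ and $P_i$ be the projectives at $i$ and $i'$, and let $S_i$ be the simple at $i$. Then $S_n=Q_n$, and for $i<n$ there is a resolution
\begin{equation}
\label{eq:resolution}
0\to Q_{i+1}\to P_i\to Q_i\to S_i\to0.
\end{equation}
Put $K_n=\bigoplus_{i\leq n}S_i\oplus\bigoplus_{i<n}P_i$, a module of projective dimension two.

\begin{lemma}
\label{lem:W}
The module $K_n$ is a compact generator of $D(\Lambda_n)$, and $\Lambda_n$ lies in the aisle it generates. There is a complex $W_n$ with nonzero cohomology module in degree $0$ such that $H^m_{K_n}(W_n)=0$ for all $m\neq-n$.
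\end{lemma}

\begin{proof}
The first sentence follows by descending induction from $Q_i\in P_i\star Q_{i+1}[1]\star S_i$.

By \eqref{eq:resolution}, $\Hom^\ast(S_i,S_j)$ is $k$ in degree $0$ if $j=i$, is $k$ in degree $2$ if $j=i+1$, and is zero otherwise. Also $\Hom^\ast(P_i,S_j)=0$. Put $Y_n=S_n[n]$. Suppose that $Y_{i+1}$ is an iterated extension of the $S_j[j]$ with $j>i$, each occurring once. Then $\Hom^\ast(S_i,Y_{i+1})$ is spanned by a nonzero morphism $S_i[i]\to Y_{i+1}[1]$. Complete it to a triangle $Y_{i+1}\to Y_i\to S_i[i]$. By construction $\Hom^\ast(S_i,Y_i)=0$ for $i<n$.

Set $W_n=Y_0$. Its cohomology in degree $0$ is $S_0$. Moreover $\Hom^\ast(P_i,W_n)=0$ and $\Hom^\ast(S_i,W_n)=\Hom^\ast(S_i,Y_i)$. The latter is nonzero only for $i=n$, and then only in degree $-n$.
\end{proof}

We assemble such sequences into one category as follows.

\begin{setup}
\label{setup:product}
Let $\Lambda$ be a $k$-algebra and let $\rho_n\colon\Lambda\to E_n$, $n\geq1$, be morphisms of dg algebras. Put
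\[
R=\Bigl\{(\lambda,(x_n))\in\Lambda\times\prod_nE_n:\ x_n=\rho_n(\lambda)\text{ for almost all }n\Bigr\}.
\]
The unit of $E_n$ is a central idempotent $\epsilon_n\in R$, and $R/\bigoplus E_n=\Lambda$. So $D(E_n)$ is a direct factor of $D(R)$. Each $X\in D(R)$ has components $X_n=X\epsilon_n$ and fits in a triangle
\begin{equation}
\label{eq:components}
\bigoplus_nX_n\to X\to X_\infty,\qquad X_\infty=X\otimes^{\mathbf L}_R\Lambda.
\end{equation}
Consequently $D(\Lambda)$ is identified with the full subcategory of objects all of whose components vanish.
\end{setup}

\begin{proof}[Proof of Theorem~\ref{thm:counter}\eqref{counter1}]
Let $M_n^1\xrightarrow{u}M_n^2\xrightarrow{v}M_n^3$ be the projective resolution of $\bigoplus_{i\leq n}S_i$ given by \eqref{eq:resolution}. Thus
\[
M^1_n=\bigoplus_{1\leq i\leq n}Q_i,\qquad M_n^2=\bigoplus_{0\leq i<n}P_i,\qquad M_n^3=\bigoplus_{0\leq i\leq n}Q_i.
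\]
Their sum is a progenerator. Let $E_n$ be its endomorphism ring, and identify $D(E_n)$ with $D(\Lambda_n)$. Let $\Lambda$ have basis $e_1,e_2,e_3,u,v$, where the $e_s$ are orthogonal idempotents with sum $1$, and
\[
u=e_2ue_1,\qquad v=e_3ve_2,\qquad vu=0.
\]
The projections and differentials define $\rho_n\colon\Lambda\to E_n$. Setup~\ref{setup:product} yields an ordinary algebra $R$. Put
\[
C=(e_1R\xrightarrow{u}e_2R\xrightarrow{v}e_3R),\qquad K=C\oplus e_2R,
\]
with $e_3R$ in degree $0$. Consider the recollement defined by $K$.

The $n$th component of $K$ is the generator $K_n$, and it is a summand of $K$. So $D(\Lambda_n)\subseteq\cD_U$. In particular $W_n\in\cD_U$, and $H^m_K(W_n)=0$ for $m>-n$. If $\cD_U$ were weakly approximable, \eqref{eq:detect} would give $W_n\in\cD_U^{\leq-1}$ for $n\gg0$. This is impossible: objects of $\cD_U^{\leq-1}$ have ordinary cohomology only in negative degrees, whereas $W_n$ has cohomology in degree $0$.

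We compute $\cD_Z$. Let $T_s$ be the simple top of $e_s\Lambda$. Then $(e_1R)_\infty=T_1$, and $C_\infty$ is a projective resolution of $T_3$. So $\Hom^\ast(T_3,T_3)$ is $k$ in degree $0$ and $\Hom^\ast(T_3,T_1)$ is $k$ in degree $2$. Let $Z$ be the cone of a nonzero morphism $T_3[-2]\to T_1$. It is right orthogonal to $T_3$ and to $e_2\Lambda$, hence to $K$. By \eqref{eq:components}, both $T_3$ and the cone of $e_1R\to T_1$ lie in $\cD_U$. Therefore $i^\ast(e_1R)=Z$, and
\[
\Hom^\ast(Z,Z)=\Hom^\ast(e_1R,Z)=k.
\]
From $i^\ast(e_2R)=0=i^\ast C$ we get $i^\ast(e_3R)\cong Z[1]$. So $i^\ast R\cong Z\oplus Z[1]$, the object $Z$ is a compact generator, and $\cD_Z\simeq D(k)$. The vanishing of $\Hom(i^\ast R,i^\ast R[n])$ for $n>1$ follows.
\end{proof}

In the rest of this subsection, $H^m=H^m_R$ is the ordinary cohomology of dg $R$-modules.

\begin{lemma}
\label{lem:productcut}
Assume Setup~\ref{setup:product} with $\Lambda$ semisimple. Let $X\in D(R)$ satisfy $H^0(X)=0$, and suppose that each $X_n$ has a cut $X_n'\to X_n\to X_n''$. Then $X$ has a cut $X'\to X\to X''$ in which the components of $X'$ are the $X'_n$.
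\end{lemma}

\begin{proof}
Let $Y$ be the cone of $\bigoplus X'_n\to X$. Then $Y_n\cong X''_n$ and $H^0(Y)=0$. Form a triangle $V\to Y\to\prod Y_n$. All components of $V$ vanish, so $V\in D(\Lambda)$. Also $H^0(V)=0$. Hence $V=V'\oplus V''$, with $V'$ in negative and $V''$ in positive degrees. The cut is given by
$X\in(\bigoplus X_n'\star V')\star(V''\star\prod Y_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}\eqref{counter2}]
\emph{The category.}
Let $\cC_n$ be the derived category of quasi-coherent $\cO\otimes_k\Lambda_n$-modules on $\mathbb P^1_k$. Let $\cO_0$ and $\cO_\infty$ be the structure sheaves of the points $0$ and $\infty$. The sum $G_n$ of the four sheaves
\[
G^1_n=G^2_n=\cO\boxtimes\Lambda_n,\qquad G^3_n=\cO_0\boxtimes K_n,\qquad G^4_n=\cO_\infty\boxtimes K_n
\]
is a compact generator of $\cC_n$. Write $\cC_{n,\mathrm{std}}^{\leq m}$ for the standard aisle. Since $K_n$ has projective dimension two,
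\begin{equation}
\label{eq:amplitude}
\Hom(G_n,\cC_{n,\mathrm{std}}^{\leq-4})=0.
\end{equation}
Let $E_n$ be the dg endomorphism algebra of the sum of injective resolutions of the $G^s_n$. Then $\cC_n\simeq D(E_n)$ \cite[Theorem 4.3]{Kel94}. The four projections define $\rho_n\colon\Lambda=k^4\to E_n$. Let $R$ be as in Setup~\ref{setup:product}, and put $\cD=D(R)$. Denote by $e_1,\dots,e_4$ the primitive idempotents of $k^4$, and put $T=e_1k^4$.

By \eqref{eq:amplitude}, $H^{\geq4}(R)=0$, so $\cD$ is pre-approximable. By the K\"unneth formula, the object $\cO(-1)\boxtimes W_n\in\cC_n\subseteq\cD$ has $H^m=0$ for $m\neq1-n$. It does not lie in $\cD^{\leq-1}$, because $X\mapsto X_n$ takes $\cD^{\leq-1}$ into $\cC_{n,\mathrm{std}}^{\leq-1}$. So \eqref{eq:detect} fails, and $\cD$ is not weakly approximable.

\emph{The subcategories.}
Let $\cB$ be the localizing subcategory generated by $T$ and all $\cO(1)\boxtimes\Lambda_n$, and put $\cA=\cB^\perp$. We have Beilinson's decomposition $\cC_n=\langle\cO\boxtimes D(\Lambda_n),\cO(1)\boxtimes D(\Lambda_n)\rangle$. Starting from any object of $\cD$, cone off the coproduct of the $\cO(1)$-parts of its components. The result is an object $X$ with all $X_n\in\cO\boxtimes D(\Lambda_n)$. For such $X$, the cone of evaluation
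\begin{equation}
\label{eq:evaluation}
\Hom^\ast(T,X)\otimes_kT\to X
\end{equation}
lies in $\cA$. Thus $\cD=\langle\cA,\cB\rangle$, and this cone is $LX$.

Put $C=e_3R$ and $C'=e_4R$. They are mutually orthogonal, since $G^3_n$ and $G^4_n$ have disjoint supports. For $\emptyset\neq J\subseteq\{3,4\}$, put $\cD_J=(\bigoplus_{s\in J}e_sR)^\perp$. Let $\iota\colon U_J\to\mathbb P^1$ be the affine open complement of the corresponding points.

Let $\cS$ be any of $\cB,\cA,\cD_J$. We must show that $\cS$ is weakly approximable. By \eqref{eq:components}, applied to $X$ and to $e_1R$, the category $\cS$ consists of the $X$ with $X_n\in\cS_n$ for all $n$ that satisfy the condition below for all $m$. The identifications are the canonical maps.
\[
\begin{array}{c|c|c|c}
\cS&\cS_n&e&H^m(X)(1-e)\text{ equals}\\ \hline
\cB&\cO(1)\boxtimes D(\Lambda_n)&e_1&\bigoplus_nH^m(X_n)(1-e)\\
\cA&\cO\boxtimes D(\Lambda_n)&1-e_1&\prod_nH^m(X_n)(1-e)\\
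\cD_J&\iota_\ast D(\cO(U_J)\otimes\Lambda_n)&\sum_{s\notin J}e_s&0
\end{array}
\]

\emph{Cuts.}
Let $X\in\cS$ satisfy $H^m(X)e=0$ for $|m|\leq3$. An object of $\cS_n$ has zero cohomology sheaf in degree $m$ exactly when its hypercohomology vanishes in degree $m$. Both $e_1$ and $e_2$ compute hypercohomology, and one of them occurs in $e$. So the cohomology sheaves of each $X_n$ vanish for $|m|\leq3$. By \eqref{eq:amplitude}, the standard truncation triangle of $X_n$ is a cut, and it lies in $\cS_n$. In particular $H^0(X_n)=0$, and the table gives $H^0(X)=0$.

Lemma~\ref{lem:productcut} now provides a cut $X'\to X\to X''$ with all components of $X'$ in $\cS_n$. Each $H^0(R)$-module $H^m(X')$ is either $H^m(X)$ or zero. Hence $X'$ satisfies the condition in the table, and the cut lies in $\cS$. Applied to all shifts of $X$, the previous paragraph also shows that $H^\ast(X)e=0$ forces $X=0$.

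\emph{Generators.}
For a coherent sheaf $M$ on $\mathbb P^1$, let $M\to M^\dagger$ be the canonical morphism to
\[
\Hom^\ast(M,\cO(1))^\vee\otimes\cO(1),\qquad\Hom^\ast(M,\cO)^\vee\otimes\cO,\qquad\iota_\ast\iota^\ast M
\]
in the three respective cases. For compact $V\in D(\Lambda_n)$, the object $M^\dagger\boxtimes V$ lies in $\cS_n$, and the cone of $M\boxtimes V\to M^\dagger\boxtimes V$ is left orthogonal to $\cS_n$. Applying this to the summands $G^s_n$ of $(eR)_n$ gives triangles $F_n\to(eR)_n\to P^\dagger_n$, with $P^\dagger_n\in\cS_n$ and $\Hom^\ast(F_n,\cS_n)=0$.

Let $P^\dagger$ be the cone of $\bigoplus F_n\to eR$. It has components $P_n^\dagger$, and $P^\dagger_\infty=ek^4$. Moreover
\[
\Hom^\ast(P^\dagger,X)=H^\ast(X)e\qquad\text{for }X\in\cS.
\]
The complexes $M^\dagger$ are bounded and independent of $n$. So $H^m(P^\dagger)=0$ for $m\gg0$, by \eqref{eq:components} and \eqref{eq:amplitude}.

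If $\cS$ is $\cB$ or $\cD_J$, then $\cS$ is closed under coproducts and contains $P^\dagger$; put $G_\cS=P^\dagger$. If $\cS=\cA$, put $G_\cS=LP^\dagger$. Passing to the cone of \eqref{eq:evaluation} does not change $H^\ast(-)(1-e_1)$. Hence this functor preserves the coproducts of $\cA$, and it takes the same value on $LP^\dagger$ as on $P^\dagger$.

In every case $G_\cS$ corepresents $H^\ast(-)e$ on $\cS$. It is therefore a compact generator of $\cS$ with $\Hom(G_\cS,G_\cS[m])=0$ for $m\gg0$, and every object with a $3$-gap has a cut. By Theorem~\ref{thm:gap}, $\cS$ is weakly approximable.

Finally, for $\cS=\cB$ the cone of $\cO\to\cO^\dagger=\cO(1)^2$ is $\cO(2)$. So $G_\cB\in e_1R\star\bigoplus_n(\cO(2)\boxtimes\Lambda_n)$. Since $\cO(2)\in\cO\star\cO_0\star\cO_0$, the first sentence of Lemma~\ref{lem:W} gives $G_\cB\in\cD^{\leq0}$.
\end{proof}

\subsection{The optimal bound}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
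We may assume that $d_Z=\delta(i^\ast G)$ and $d_U=\delta(G_U)$ are finite. Put $d=d_Z+d_U+a-1$. The hypotheses make $i^\ast$, $j^\ast$ and $j_!$ right $t$-exact. So is $i_\ast$, because $i_\ast i^\ast G\in G\star j_!j^\ast G[1]\subseteq\cD^{\leq0}$.

Let $X\in\cD^{\leq0}$ satisfy $H_G^{[-d,0]}(X)=0$. Then $j^\ast X\in\cD_U^{\leq0}$ and $H_{G_U}^{[-d,0]}(j^\ast X)=0$. By \eqref{eq:descend},
\[
j^\ast X\in\cD_U^{\leq-d_Z-a}\subseteq\cD_U^{\leq-1}.
\]
By the choice of $a$ and the compactness of $G$, it follows that $H^n_G(j_!j^\ast X)=0$ for $n>-d_Z$. The exact sequence
\[
H^n_G(X)\to H^n_{i^\ast G}(i^\ast X)\to H^{n+1}_G(j_!j^\ast X)
\]
gives $H_{i^\ast G}^{[-d_Z,0]}(i^\ast X)=0$. So $i^\ast X\in\cD_Z^{\leq-1}$, and $X\in j_!j^\ast X\star i_\ast i^\ast X\subseteq\cD^{\leq-1}$. By Lemma~\ref{lem:depth}, $\delta(G)\leq d$.

We turn to equality. Given $a_1,\dots,a_m\geq1$, let $\cD$ be the derived category of dg representations over a field of the graded quiver $0\to1\to\cdots\to m$, where the arrow ending at $i$ has degree $1-a_i$. Let $P_i$ and $S_i$ now denote its projectives and simples. Then $P_m=S_m$, and there are triangles
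\[
P_i[a_i-1]\to P_{i-1}\to S_{i-1}.
\]
Put $G=\bigoplus S_i$ and $d=\sum(a_i-1)$. The triangles show that $G$ is a compact generator, that it generates the standard aisle, and that each $P_i$ lies in $\gen{G}{-d,0}$. So $\delta(G)\leq d$ by \eqref{eq:orth} and Lemma~\ref{lem:depth}.

All arrows act bijectively on $P_0$. Hence $\Hom^\ast(S_i,P_0)=0$ for $i<m$, and $H^\ast_G(P_0)$ is concentrated in degree $-d$. Since $P_0\notin\cD^{\leq-1}$, \eqref{eq:orth} shows that
\begin{equation}
\label{eq:sharp}
P_0\notin\gen{G}{-B,B}\star\cD^{\leq-1}\qquad\text{for }0\leq B<d.
\end{equation}
Thus $\delta(G)=\sum(a_i-1)$.

Given $d_Z,d_U\geq0$ and $a\geq2$, put $l=d_Z+1$ and $m=l+d_U$. Take $a_l=a$ and $a_i=2$ for $i\neq l$. Consider the recollement defined by $G_U=\bigoplus_{i\geq l}S_i$. Its outer terms are the derived categories of the subquivers on $\{0,\dots,l-1\}$ and $\{l,\dots,m\}$, with $i^\ast G=\bigoplus_{i<l}S_i$ and $j^\ast G=G_U$. The only morphisms of nonzero degree between simples are $S_{i-1}\to S_i[a_i]$, so the hypotheses hold with the given $a$. By the formula just proved, the three depths are $d_Z$, $d_U$ and $d_Z+d_U+a-1$.
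\end{proof}

\begin{remark}
\label{rmk:3A}
Lank shows that $3A$ is an approximation constant for $\cD$ if $A$ is one for both outer terms and $\Hom(G,\cD^{\leq-A})=0$. For $A\geq3$, the example above with $d_Z=d_U=A$ and $a=A-1$ meets these hypotheses. By \eqref{eq:sharp}, no constant smaller than $3A-2$ works for it.
\end{remark}

\begin{remark}
Two questions are left open. Theorem~\ref{thm:main} does not decide weak approximability for decompositions that fail to restrict to the bounded above objects. Also, the algebra in Theorem~\ref{thm:counter}\eqref{counter1} is not noetherian, and we do not know whether a noetherian example exists.
\end{remark}

\end{document}
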